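\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wC}{\widetilde{\mathcal{C}}}
\newcommand{\TT}{\mathcal{TT}_3}
\newcommand{\RF}{R_{\mathrm{Fib}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
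\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Recognition of the Haagerup fusion rules and noncommutative fusion categories of rank six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Six is the least rank in which the fusion rules of a fusion category can be noncommutative. We prove that exactly three noncommutative rings occur in this rank over $\Cbb$: the group ring of $S_3$, the Haagerup ring, and a Hecke ring generated by two Fibonacci objects. We assume no unitarity, no pivotal structure, and nothing about invertible objects or multiplicities. This removes both hypotheses on which the recognition of the Haagerup fusion rules rests in Arhancet's work on conformal nets at central charge eight, and it extends the theorem of Alekseyev, Bruns, Dong and Palcoux beyond the integral case. We also prove that every such category is spherical, that the third ring has exactly two categorifications, and that there are exactly eleven unitary categories in all. The main tool is an inequality for fusion categories with quadratic Frobenius--Perron dimensions, valid without a pivotal structure. As a consequence, a finite index subnet of a holomorphic net with branching rule $\pi_0\oplus\pi\oplus2\pi'$ has index $6$, $\frac{39+9\sqrt{13}}2$ or $20+8\sqrt5$.
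\end{abstract}

\tableofcontents

\section{Introduction}

The representation category of a finite index subnet of a holomorphic conformal net is the Drinfeld center of a fusion category. The multiplicities in the restriction of the vacuum representation are the dimensions of the irreducible representations of the Grothendieck ring of this category. The first branching rule with a multiplicity that can occur is $\pi_0\oplus\pi\oplus2\pi'$, and it corresponds to noncommutative fusion rules of rank six. It is the rule followed inside $V_{E_8}$ by the Haagerup vertex operator algebras of central charge eight \cite{Hua26,Rie26,DJX26,Arh26}, whose existence was predicted in \cite{EvG11}. The identification of the category of the corresponding net in \cite[Theorem 1.5]{Arh26} has an analytic part and a categorical part. For the analytic part, a general comparison between unitary strongly rational vertex operator algebras and nets is now given in the preprint \cite{OAI26}. The categorical part is the recognition theorem \cite[Theorem 1.4]{Arh26}, proved along the lines sketched by Huang \cite{Hua26}. It states that a \emph{unitary} fusion category of rank six with noncommutative Grothendieck ring and \emph{three invertible objects} has the Haagerup fusion rules, and that it is one of the categories $\cH_2$, $\cH_3$ of \cite{GrS12} if its pointed part has trivial associator.

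Other results in rank six also need restrictive hypotheses. Liu, Palcoux and Ren classified the Grothendieck rings of multiplicity one \cite{LPR22}, and Wang, Dong and Li the strictly weakly integral ones \cite{WDL26}. Alekseyev, Bruns, Dong and Palcoux proved that $\Z S_3$ is the only noncommutative Grothendieck ring of an \emph{integral} fusion category of rank at most six, and they described the extension beyond the integral case as a challenging problem \cite[Theorem 1.5]{ABDP25}. With no restriction on the ring, classifications are known in rank two \cite{Ost03} and, for pivotal categories, in ranks three and four \cite{Ost15,DPP26}. Here we settle the noncommutative case of rank six with no further hypothesis.

All fusion categories are over $\Cbb$, and $\tau=\frac{1+\sqrt5}2$. For $m\geq1$, let $R_m$ be the fusion ring with basis $1,\alpha,\alpha^2,\rho,\alpha\rho,\alpha^2\rho$ and relations
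\begin{equation}\label{eq:Rm}
\alpha^3=1,\qquad \rho\alpha=\alpha^2\rho,\qquad \rho^2=1+m(\rho+\alpha\rho+\alpha^2\rho).
\end{equation}
The Haagerup ring is $R_1$. Let $\RF$ be the fusion ring with basis $1,u,v,uv,vu,uvu$ and relations
\begin{equation}\label{eq:RF}
u^2=1+u,\qquad v^2=1+v,\qquad uvu=vuv.
\end{equation}
Izumi, Morrison and Penneys constructed a unitary category $\TT$ with this ring, as a quotient of the free product of two Fibonacci categories \cite{IMP13}. The Frobenius--Perron dimensions of $\Z S_3$, $R_1$ and $\RF$ are $6$, $\frac{39+9\sqrt{13}}2$ and $20+8\sqrt5$.

\begin{thm}\label{thm:A}
Let $\cC$ be a fusion category of rank six with noncommutative Grothendieck ring.
\begin{enumerate}
\item The Grothendieck ring of $\cC$ is $\Z S_3$, $R_1$ or $\RF$. Each of these three rings occurs.
\item The category $\cC$ admits a spherical structure, and it has a pseudo-unitary Galois conjugate.
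\end{enumerate}
\end{thm}

The proof occupies Section \ref{sec:rings}. In particular, $\cC$ has the Haagerup fusion rules as soon as it has both a nontrivial invertible object and a non-invertible simple object, and the examples $\TT$ and $\mathrm{Vec}_{S_3}$ show that neither condition can be dropped. Our treatment of the integral case uses only the ring, so that it also answers \cite[Question 9.6]{ABDP25} (Proposition \ref{prop:integral}). We next pass from the rings to the categories.

\begin{thm}\label{thm:B}
\begin{enumerate}
\item Up to equivalence, exactly two fusion categories have Grothendieck ring $\RF$, namely $\TT$ and its Galois conjugate.
\item Up to equivalence, there are exactly eleven unitary fusion categories of rank six with noncommutative Grothendieck ring: the six categories $\mathrm{Vec}^\omega_{S_3}$, the category $\TT$, the categories $\cH_2$ and $\cH_3$, and the two twisted Haagerup categories.
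\end{enumerate}
\end{thm}

See Propositions \ref{prop:fib} and \ref{prop:twisted}. Uniqueness of $\TT$ among unitary categories is due to \cite{IMP13}, and part 1 adapts their use of the jellyfish algorithm of \cite{BMPS12} to arbitrary categories. The twisted Haagerup categories were conjectured in \cite{EvG11} and constructed by Ostrik, see \cite{MPS17} and \cite[Theorem 10.7]{Eva26}. Part 2 combines Theorem \ref{thm:A} with known classification results. We do not enumerate the non-unitary categories with ring $R_1$. Since $R_1$ is multiplicity free, they fall under the computer census of Vercleyen \cite{Ver24}, which we do not use. The ring $\RF$ has a multiplicity two and lies outside that census.

Theorem \ref{thm:A} rests on the following inequality, which holds in any rank. We denote by $\varphi$ the Euler function.

\begin{thm}\label{thm:C}
Let $\cC$ be a fusion category with no faithful grading by a nontrivial cyclic group. Assume that the Frobenius--Perron dimensions of its objects generate a quadratic field, of discriminant $\Delta$. Let $f=\operatorname{FPdim}\cC$ and let $f'$ be its Galois conjugate. Then
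\[
\Big(\frac1{f'}-\frac1f\Big)^2\leq\frac{\Delta}{\Delta+\varphi(\Delta)^2}.
\]
\end{thm}

This is part 2 of Theorem \ref{thm:inequality}. The idea of excluding fusion rules by Galois averages of twists in the center goes back to Ostrik and Larson \cite{Ost03,Ost15,Lar14}, and it is used in \cite{Hua26,Arh26}. Those arguments first decompose induced objects of the center, in a spherical category. We pair instead two differences of rows of the $S$-matrix of the center of the sphericalization. The resulting weights are rational, and no decomposition and no pivotal structure are needed.

\begin{thm}\label{thm:D}
Let $\cB$ be a completely rational conformal net with $\mu$-index one, and let $\cA\subset\cB$ be a conformal subnet of finite index. Assume that the vacuum representation of $\cB$ restricts to $\cA$ as $\pi_0\oplus\pi\oplus2\pi'$, with pairwise inequivalent irreducible $\pi_0$, $\pi$, $\pi'$. Then $\Rep(\cA)$ is the Drinfeld center of one of the eleven categories of Theorem \ref{thm:B}, and
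\[
[\cB:\cA]\in\Big\{6,\ \frac{39+9\sqrt{13}}2,\ 20+8\sqrt5\Big\}.
\]
\end{thm}

Section \ref{sec:nets} contains the proof, and a version for vertex operator algebras which requires no unitary structure. The corresponding identification in \cite[Theorems 1.2 and 1.5]{Arh26} is for the net of a Haagerup algebra inside $V_{E_6\oplus A_2}$, and it uses the two lattice extensions and the weight-one space. Table \ref{tab:inputs} lists what each of our proofs takes from the literature.

\begin{table}[ht]
\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{4.6cm}>{\raggedright\arraybackslash}p{9cm}}
\hline
Statement & External input\\
\hline
Theorems \ref{thm:A} and \ref{thm:C} & the general facts of Section \ref{sec:prelim}, and \cite{GrS12,IMP13} for existence\\
Theorem \ref{thm:B}, part 1 & the same, and the classification in rank two \cite{Ost03}\\
Theorem \ref{thm:B}, part 2 & in addition \cite[Theorem 6.1]{Arh26}, which rests on \cite{Izu18}, the computer-assisted count of \cite{EvG14}, and Ostrik's construction\\
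Theorem \ref{thm:D} & Theorem \ref{thm:B} and the theory of local extensions of nets\\
\hline
\end{tabular}
\caption{Inputs of the main statements.}\label{tab:inputs}
\end{table}

\paragraph{Structure of the paper.} Section \ref{sec:prelim} fixes the notation and states the results that we quote. Theorem \ref{thm:C} is proved in Section \ref{sec:inequality}, Theorem \ref{thm:A} in Section \ref{sec:rings} and Theorem \ref{thm:B} in Section \ref{sec:categories}. Section \ref{sec:nets} deals with nets and vertex operator algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fusion rings and formal codegrees}

Let $K$ be a fusion ring. We write $[y:X]$ for the coefficient of a basis element $X$ in $y\in K$, we put $\langle y,z\rangle=[yz^*:1]$, and we denote by $d$ the Frobenius--Perron dimension. Sums over $X$ run over the basis. The algebra $K\otimes\Cbb$ is a finite-dimensional $C^*$-algebra. If $E$ is an irreducible representation with trace $\chi_E$, then $\sum_X\chi_E(X)X^*$ acts on $E$ by a positive algebraic integer $f_E$, the formal codegree of $E$. By \cite[Section 2.3]{Ost15},
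\begin{equation}\label{eq:orth}
[y:1]=\sum_E\frac{\chi_E(y)}{f_E},\qquad \sum_X\chi_E(X)\overline{\chi_{E'}(X)}=\delta_{E,E'}\,f_E\dim E .
\end{equation}
By a character we mean a one-dimensional representation. Every character $\psi$ satisfies $\psi(X^*)=\overline{\psi(X)}$ and $|\psi(X)|\leq d(X)$. The Grothendieck ring of a fusion category $\cC$ is denoted by $K(\cC)$.

\subsection{The Drinfeld center}

Let $\cD$ be a spherical fusion category. The dimensions of its simple objects are nonzero real algebraic integers. Let $F\colon Z(\cD)\to\cD$ be the forgetful functor and $I$ its adjoint. The center is modular. We denote by $\theta_Z$ the twist of a simple object $Z$, which is a root of unity, and by $s$ the $S$-matrix divided by $\dim\cD$.

\begin{prop}\label{prop:center}
\begin{enumerate}
\item The matrix $s$ is symmetric and unitary, and $s_{1,Z}=\dim Z/\dim\cD$. If $Y$ and $Y'$ are self-dual simple objects with trivial twist, then $\sum_Zs_{Y,Z}\,\theta_Z\,s_{Z,Y'}=s_{Y,Y'}$.
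\item The simple summands $A_E$ of $I(1)$ are in bijection with the irreducible representations $E$ of $K(\cD)$. The object $A_E$ has multiplicity $\dim E$, trivial twist and dimension $\dim\cD/f_E$. For a character $\psi$ we have
\[
s_{A_\psi,Z}=\psi(F(Z))/f_\psi .
\]
In particular $A_{\dim}=1$, and $A_\psi$ is self-dual if $\psi$ is real.
\item The Frobenius--Schur indicators of a simple object $X$ of $\cD$ are given by
\[
\nu_j(X)=\frac1{\dim\cD}\sum_Z\theta_Z^j\,\dim Z\,[F(Z):X].
\]
We have $\nu_2(X)\in\{0,1,-1\}$, and $\nu_3(X)$ is the trace of the rotation of order three of $\Hom(1,X^{\otimes3})$.
\item A prime which divides the order of some twist $\theta_Z$ divides the norm of $\dim\cD$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Both Gauss sums of $Z(\cD)$ are equal to $\dim\cD$ \cite[Theorem 1.2]{Mug03}. The modular relation \cite[Theorem 3.1.7]{BaK01} therefore reads $sTs=T^{-1}sT^{-1}$, with $T=\operatorname{diag}(\theta_Z)$.

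2. See \cite[Theorems 2.5 and 2.13]{Ost15}. There $A_E$ is defined as the simple object for which $Z\mapsto s_{A_E,Z}/s_{A_E,1}$ is the scalar by which $F(Z)$ acts on $E$.

3. See \cite[Theorem 4.1]{NS07}.

4. This is the Cauchy theorem \cite[Theorem 3.9]{BNRW16}.
\end{proof}

\subsection{Sphericalization}\label{subsec:spher}

Every fusion category $\cC$ has a sphericalization $\wC$ \cite[Section 7.21]{EGNO15}. It is a spherical fusion category with a forgetful tensor functor $\wC\to\cC$. Its objects are pairs $(X,j)$, where $j\colon X\to X^{**}$ is an isomorphism such that $j^{**}j$ is the canonical isomorphism $X\to X^{****}$. Each simple object of $\cC$ has exactly two lifts $(X,\pm j)$. They have opposite dimensions, and they are exchanged by the invertible object $\eps=(1,-\mathrm{id})$, of dimension $-1$. We have $\dim\wC=2\dim\cC$. If a fusion subcategory of $\wC$ contains exactly one lift of each simple object, then it is equivalent to $\cC$, and so $\cC$ is spherical.

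The identity maps form a half-braiding on $\eps$, and we regard $\eps$ as an object of $Z(\wC)$. Its self-braiding is the identity and its dimension is $-1$, so that $\theta_\eps=-1$. For a simple object $Z$ of $Z(\wC)$, let $e(Z)\in\{1,-1\}$ be the double braiding of $\eps$ and $Z$. Then
\begin{equation}\label{eq:eps}
e(\eps Z)=e(Z),\qquad \theta_{\eps Z}=-e(Z)\theta_Z,\qquad s_{\eps Y,Z}=-e(Z)\,s_{Y,Z}.
\end{equation}

\subsection{Galois averages of roots of unity}

Let $\F=\Q(\sqrt D)$ be a real quadratic field, with $D$ squarefree. We denote its discriminant by $\Delta$ and its nontrivial automorphism by $y\mapsto y'$, and we put
\[
\kappa=\varphi(\Delta)/\sqrt\Delta .
\]
For $z$ in a cyclotomic field $L\supset\F$, let $P(z)=\Tr_{L/\F}(z)/[L:\F]$. This does not depend on $L$, and $P$ is an $\F$-linear projection onto $\F$. We write $P=P_0+P_1$ with $P_0(z)\in\Q$ and $P_1(z)\in\Q\sqrt D$. Let $\mu$ be the M\"obius function.

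\begin{lemma}\label{lem:roots}
Let $\zeta$ be a root of unity of order $M$.
\begin{enumerate}
\item We have $P_0(\zeta)=\mu(M)/\varphi(M)$. If $\Delta\nmid M$, then $P_1(\zeta)=0$. In all cases $|P_1(\zeta)|\leq\kappa^{-1}$.
\item If $\Delta=40$, then $|P_0(\zeta)|+\kappa|P_1(\zeta)|\leq1$, and equality implies $M\in\{1,2,40\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The number $P_0(\zeta)$ is the average of the primitive $M$-th roots of unity. If $\Delta\nmid M$, then $\F\cap\Q(\zeta)=\Q$, and $P(\zeta)$ is this same average. If $\Delta\mid M$, let $\chi$ be the quadratic character of $\F$. Then $\varphi(M)P_1(\zeta)=\sum_{l\in(\Z/M)^\times}\chi(l)\zeta^l$. This is a Gauss sum of a character of conductor $\Delta$, so its modulus is $0$ or $\sqrt\Delta$ \cite[Theorem 9.10]{MoV07}. Hence $\kappa|P_1(\zeta)|\leq\varphi(\Delta)/\varphi(M)\leq1$.

2. If $40\nmid M$, the left-hand side is at most $1/\varphi(M)$. If $40\mid M$, then $\mu(M)=0$, and it is at most $\varphi(40)/\varphi(M)$, which is less than $1$ unless $M=40$.
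\end{proof}

Part 2 is also contained in \cite[Lemma 6.5]{Arh26}.

\section{An inequality for quadratic dimensions}\label{sec:inequality}

\begin{thm}\label{thm:inequality}
Let $\cC$ be a fusion category with no faithful grading by a nontrivial cyclic group, whose Frobenius--Perron dimensions generate a quadratic field $\F$. Put
\[
f=\sum_Xd(X)^2,\qquad \delta=\dim\cC,\qquad a=\frac1{f'}-\frac1f\geq0 .
\]
\begin{enumerate}
\item The dimensions of the objects of $\wC$ lie in $\F$. The numbers $\delta/f$ and $f/f'$ are algebraic integers.
\item We have $a^2\leq1/(1+\kappa^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
We work in $Z(\wC)$. The characters $d$ and $d'$ of $K(\cC)$ pull back to real characters of $K(\wC)$, with formal codegrees $2f$ and $2f'$. By part 2 of Proposition \ref{prop:center},
\[
s_{A_d,Z}=\frac{d(Z)}{2f},\qquad s_{A_{d'},Z}=\frac{d(Z)'}{2f'},\qquad \dim A_d=\frac\delta f,\qquad\dim A_{d'}=\frac{\delta}{f'}.
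\]
In particular $\delta/f$ is an algebraic integer.

1. Let $\sigma$ be an automorphism of $\overline\Q$ and put $\psi=\sigma\circ\dim$. This character of $K(\wC)$ is invariant under duality, hence real, and $f_\psi=2\sigma(\delta)$. The symmetry of $s$ gives
\begin{equation}\label{eq:dA}
\frac{d(A_\psi)}{2f}=s_{A_\psi,A_d}=\sigma\Big(\frac{\dim A_d}{2\delta}\Big)=\frac1{2\sigma(f)} .
\end{equation}
Since $\psi(\eps)=-1$, we have $s_{\eps,A_\psi}=-s_{1,A_\psi}\neq0$, so that $e(A_\psi)=1$ by \eqref{eq:eps}.

Suppose that $\sigma$ fixes $\F$. Then $d(A_\psi)=1$ by \eqref{eq:dA}. As $F(A_\psi)$ contains $1$, it is equal to $1$. The half-braiding of $A_\psi$ is thus given by scalars $\gamma(X)$, for $X$ simple in $\wC$, with $\gamma(W)=\gamma(X)\gamma(Y)$ whenever $W$ occurs in $XY$. Moreover $\gamma(\eps)=e(A_\psi)=1$, so $\gamma$ takes the same value on the two lifts of a simple object of $\cC$. Hence $\gamma$ defines a faithful grading of $\cC$ by a finite cyclic group, and $\gamma=1$. Therefore $A_\psi=1$ and $\psi=\dim$. This shows that $\dim$ has values in $\F$.

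If $\sigma$ does not fix $\F$, then $\psi=\dim'$. We put $B=A_{\dim'}$. By \eqref{eq:dA}, the number $f/f'=d(B)$ is an algebraic integer.

2. We may assume that $f\neq f'$, so that $B\neq1$. For a simple object $Z$ of $Z(\wC)$, put
\[
g(Z)=2(s_{A_d,Z}-s_{A_{d'},Z})=\frac{d(Z)}f-\frac{d(Z)'}{f'},\qquad
h(Z)=2(s_{1,Z}-s_{B,Z})=\frac{\dim Z}\delta-\frac{(\dim Z)'}{\delta'} .
\]
Both numbers lie in $\Q\sqrt D$, so their product is rational. We have $g(\eps Z)=g(Z)$ and $h(\eps Z)=-h(Z)$. Moreover $g(1)=-a$, and $g(B)=a$ since $d(B)=f/f'$. Let $O$ be the set of simple objects with $e(Z)=1$.

\emph{The norms.} The rows of $s$ are orthonormal, so $\sum_Zg(Z)^2=8$. By \eqref{eq:eps},
\[
\sum_Ze(Z)g(Z)^2=-4\sum_Z(s_{\eps A_d,Z}-s_{\eps A_{d'},Z})(s_{A_d,Z}-s_{A_{d'},Z}).
\]
This vanishes, because $\eps A_d$ and $\eps A_{d'}$ have negative dimension and are thus different from $A_d$ and $A_{d'}$. The same argument applies to $h$, since $\dim B=\delta/\delta'>0$. Hence
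\begin{equation}\label{eq:norms}
\sum_{Z\in O}g(Z)^2=\sum_{Z\in O}h(Z)^2=4 .
\end{equation}

\emph{The pairing.} The objects $A_d$, $A_{d'}$, $1$ and $B$ are self-dual with trivial twist. Part 1 of Proposition \ref{prop:center} gives $\sum_Z\theta_Zg(Z)h(Z)=2(g(1)-g(B))=-4a$. If $Z\notin O$, then $\theta_{\eps Z}=\theta_Z$, and the terms of $Z$ and $\eps Z$ cancel. So we may restrict the sum to $O$. We now apply $P_1$. Since $g(Z)h(Z)\in\Q$ and $a\in\Q\sqrt D$, we obtain
\begin{equation}\label{eq:pairing}
\sum_{Z\in O}P_1(\theta_Z)\,g(Z)h(Z)=-4a .
\end{equation}

\emph{Conclusion.} The four distinct objects $1$, $\eps$, $B$, $\eps B$ belong to $O$. Their twists are $\pm1$, so they do not contribute to \eqref{eq:pairing}, and each of them has $g(Z)^2=a^2$. By Lemma \ref{lem:roots}, the Cauchy--Schwarz inequality and \eqref{eq:norms},
\[
4a\leq\kappa^{-1}\sqrt{4-4a^2}\,\sqrt4 .
\]
Thus $\kappa^2a^2\leq1-a^2$.
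\end{proof}

\begin{remark}
For the rule $X^2=1+kX$ with $k\geq1$, we have $a^2=k^2/(k^2+4)$, and $\kappa^2\geq2$ by the computation leading to \eqref{eq:kappa} below. The theorem gives $k=1$, which is the bound of \cite{Ost03}. The inequality is close to equality for $\cH_2$, where it reads $\frac1{13}\leq\frac{13}{157}$.
\end{remark}

\section{The noncommutative Grothendieck rings of rank six}\label{sec:rings}

Let $K$ be a noncommutative fusion ring of rank six. Since $K\otimes\Cbb$ is semisimple and has a character, it is isomorphic to $\Cbb\times\Cbb\times\mathrm M_2(\Cbb)$. We denote by $d$ and $\chi$ the two characters, by $E$ the two-dimensional representation and by $t$ its trace. The character $\chi$ is real, since $\overline\chi\neq d$. The trace $t$ is Galois invariant, hence integer valued. Let $f$, $f_\chi$ and $n$ be the formal codegrees of $d$, $\chi$ and $E$. By \eqref{eq:orth}, the algebraic integer $n$ is rational, and
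\begin{equation}\label{eq:basic}
\frac1f+\frac1{f_\chi}=\frac{n-2}n,\qquad \sum_{X\neq1}t(X)^2=2n-4 .
\end{equation}
Thus $n$ is an integer and $n\geq3$. We also have $f\geq6$ and $f\geq f_\chi>1$. Real algebras of this shape are parametrized in \cite{HMX18}. Our concern is with their arithmetic.

\subsection{The integral case}

\begin{prop}\label{prop:integral}
If $d$ is integer valued, then $K=\Z S_3$.
\end{prop}

\begin{proof}
The character $\chi$ is then Galois invariant, so $f$ and $f_\chi$ are integers. We solve the first equation of \eqref{eq:basic}. For $n=3$ we get $f\in\{6,12\}$, and for $n=4$ we get $f=6$. For $n\geq5$ we have $1/f_\chi\geq\frac35-\frac16>\frac13$, so that $f_\chi=2$ and $f=2+\frac8{n-4}\in\{6,10\}$. Now $10$ is not a sum of six positive squares.

If $f=12$, the dimensions are $1,1,1,1,2,2$, and the invertible elements form an abelian group of order four. Such an element fixes the two remaining basis elements by left multiplication if and only if it fixes them by right multiplication, as one sees by taking duals. Hence it is central. This is impossible, since the center of $K\otimes\Cbb$ has dimension three. So $f=6$, and $K$ is the ring of a nonabelian group of order six.
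\end{proof}

\subsection{The nonintegral case}

Until the end of this section, $K=K(\cC)$ for a fusion category $\cC$, and $d$ takes an irrational value. The Galois orbit of $d$ is then $\{d,\chi\}$. Hence the values of $d$ generate a real quadratic field $\F=\Q(\sqrt D)$, and $\chi=d'$, $f_\chi=f'$. If $f=f'$, then $f=\frac{2n}{n-2}\leq6$ and all dimensions are $1$, which is excluded. So $f>f'$. A faithful grading by a nontrivial cyclic group would give a character $\gamma d\neq d$ with $|\gamma|=1$, hence with formal codegree $f$. There is no such character, and Theorem \ref{thm:inequality} applies to $\cC$.

\begin{lemma}\label{lem:unit}
There is a unit $x>1$ of $\F$ with $x'=-1/x$ and $x^2=f/f'$. The number $k=x-1/x$ is a positive integer, and
\begin{equation}\label{eq:k}
f=\frac{n(1+x^2)}{n-2},\qquad ff'=\frac{n^2(k^2+4)}{(n-2)^2},\qquad a^2=\Big(\frac{n-2}n\Big)^2\frac{k^2}{k^2+4}.
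\end{equation}
\end{lemma}

\begin{proof}
The matrix of the bilinear form $(y,z)\mapsto[yz:1]$ in the basis of $K$ is a permutation matrix, of determinant $\pm1$. We have $K\otimes\Q\cong\F\times H$, where $H$ is a quaternion algebra over $\Q$ with reduced trace $t$. By \eqref{eq:orth}, the form is the orthogonal sum of $\Tr_{\F/\Q}(yz/f)$ on $\F$ and of $t(yz)/n$ on $H$. Modulo rational squares, the first summand has determinant $Dff'$. The second has determinant $-1$, since it is $\frac2n\operatorname{diag}(1,p,q,-pq)$ in a standard basis of $H=(p,q)_\Q$. As $Dff'>0$, it follows that $Dff'$ is a square, that is, $\sqrt{ff'}\in\Q\sqrt D$.

Put $x=f/\sqrt{ff'}\in\F$. Then $x'=-f'/\sqrt{ff'}=-1/x$. By Theorem \ref{thm:inequality}, $x^2=f/f'$ is an algebraic integer. Hence $x$ is a unit and its trace $k$ is an integer. The formulas follow from \eqref{eq:basic} and $(x+1/x)^2=k^2+4$.
\end{proof}

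The integer $D$ is the squarefree part of $k^2+4$, so each odd prime factor of $D$ is congruent to $1$ modulo $4$. Thus $\Delta=D$ if $D$ is odd, and $\Delta=4D$ otherwise. It follows that $\kappa^2=\prod_{p\mid D}c_p$, where $c_2=2$ and $c_p=(p-1)^2/p$ for odd $p$. We obtain
\begin{equation}\label{eq:kappa}
\kappa^2=2,\ \tfrac{16}5,\ \tfrac{32}5\quad\text{for } D=2,\ 5,\ 10,\qquad \kappa^2\geq\tfrac{144}{13}>11\quad\text{otherwise}.
\end{equation}
In particular, Theorem \ref{thm:inequality} gives $a^2\leq\frac13$.

\begin{lemma}\label{lem:w}
There are nonnegative integers $w(X)$, $X\neq1$, with greatest common divisor one, and a rational number $r>0$ with the following properties, where $N=\sum_{X\neq1}w(X)^2$:
\begin{equation}\label{eq:w}
d(X)=rx\,w(X)-\frac{t(X)}{n-2},\qquad r^2=\frac n{(n-2)N},\qquad\sum_{X\neq1}t(X)w(X)=0,
\end{equation}
\begin{equation}\label{eq:gram}
\frac{n\,w(X)w(Y)}N+\frac{t(X)t(Y)}{n-2}\in\Z\qquad(X,Y\neq1).
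\end{equation}
\end{lemma}

\begin{proof}
The numbers $d(X)-d(X)'$ are nonnegative elements of $\Q\sqrt D$, not all zero. Write them as $c\,w(X)$ with $c>0$ and coprime integers $w(X)\geq0$. For $X\neq1$, the first formula of \eqref{eq:orth} and \eqref{eq:basic} give
\[
0=\frac{d(X)}f+\frac{d(X)'}{f'}+\frac{t(X)}n=\frac{n-2}n\,d(X)-\frac{c\,w(X)}{f'}+\frac{t(X)}n .
\]
Hence $d(X)=\lambda w(X)-t(X)/(n-2)$ for some $\lambda>0$ in $\F$. Since $t$ is orthogonal to $d$ and $d'$, we have $\sum_{X\neq1}t(X)w(X)=0$. Using \eqref{eq:basic}, the relations $\sum_Xd(X)^2=f$ and $\sum_Xd(X)d(X)'=0$ become
\[
\frac n{n-2}+\lambda^2N=f,\qquad\frac n{n-2}+\lambda\lambda'N=0 .
\]
By \eqref{eq:k}, the first one says that $\lambda^2N=nx^2/(n-2)$. Dividing by the second one, we get $\lambda/\lambda'=-x^2=x/x'$. So $r=\lambda/x$ is rational, and \eqref{eq:w} follows.

Write $\Tr=\Tr_{\F/\Q}$. The number $\lambda/f$ is a rational multiple of $1/\sqrt{k^2+4}$, so $\Tr(\lambda/f)=0$. Moreover $\Tr(\lambda^2/f)=N^{-1}\Tr\big(x^2/(1+x^2)\big)=N^{-1}$ and $\Tr(1/f)=(n-2)/n$. Hence the left-hand side of \eqref{eq:gram} is $n\Tr(d(XY)/f)$. By \eqref{eq:orth}, this is the integer $n[XY:1]-t(XY)$.
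\end{proof}

\begin{prop}\label{prop:families}
Either $K=\RF$, or $K=R_m$ for some $m\geq1$. In the second case $n=3$ and $k=3m$.
\end{prop}

\begin{proof}
\emph{The case $n\geq5$.} If $w(X)=0$, then $d(X)=-t(X)/(n-2)\leq\sqrt{2/(n-2)}<1$ by \eqref{eq:basic}, which is absurd. So the five basis elements $X\neq1$ have irrational dimension. They are not invertible, so that $d(X)^2=d(XX^*)\geq2$, and $f\geq11$.

Recall that $ff'$ is an integer. For $n=5$, \eqref{eq:k} gives $9\mid k^2+4$, which is impossible modulo $3$. For $n\geq6$, it gives $1+x^2\geq\frac{22}3$, so that $x>1+\sqrt2$ and $k\geq3$. If $n\geq7$, then $a^2\geq\frac{25}{49}\cdot\frac9{13}>\frac13$. If $n=6$, then $ff'=\frac94(k^2+4)$ forces $k$ to be even, and $a^2\geq\frac49\cdot\frac45>\frac13$. Both contradict $a^2\leq\frac13$.

\emph{The case $n=4$.} By \eqref{eq:gram}, $N$ divides every product $8w(X)w(Y)$, hence $N\mid8$. Since $r^2=2/N$, we have $N\in\{2,8\}$. If $w(X)=0$, then $t(X)=-2d(X)\leq-2$, and by \eqref{eq:basic} this happens for at most one $X$. Hence $N=8$ and $r=\frac12$. The five coprime values of $w$ are therefore $2,1,1,1,1$. By \eqref{eq:gram} with $X=Y$, we have $t(X)\equiv w(X)$ modulo $2$. Since $\sum t(X)^2=4$ and $\sum t(X)w(X)=0$, the corresponding values of $t$ are $0,1,1,-1,-1$ in some order of the last four. So the dimensions of the basis elements are
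\[
1,\quad\frac{x-1}2,\quad\frac{x-1}2,\quad\frac{x+1}2,\quad\frac{x+1}2,\quad x .
\]
The algebraic integer $\frac{x-1}2$ has norm $-k/4$. Hence $4\mid k$, and $D$ is odd. Now $a^2=\frac{k^2}{4(k^2+4)}\geq\frac15$, so Theorem \ref{thm:inequality} gives $\kappa^2\leq4$, and $D=5$ by \eqref{eq:kappa}. The same theorem then gives $a^2\leq\frac5{21}$, that is, $k^2\leq80$. Since $k=8$ has $D=17$, we get $k=4$ and $x=\tau^3$. The dimensions are $1,\tau,\tau,\tau^2,\tau^2,\tau^3$.

Let $u$ and $v$ be the basis elements of dimension $\tau$. The element $uu^*-1$ is self-dual of dimension $\tau$, so it is $u$ or $v$. Hence one of $u$, $v$ is self-dual, and then both are. If $u^2=1+v$, then $uv$ contains $u$, and $uv-u$ has dimension one. This gives $uv=1+u$ and $v=u^*$, a contradiction. So $u^2=1+u$, and likewise $v^2=1+v$. As $\langle uv,uv\rangle=\langle u^2,v^2\rangle=1$, the product $uv$ is a basis element, with dual $vu$. If $uv=vu$, then all basis elements are self-dual, and $K$ is commutative. Hence $uv\neq vu$, and
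\[
\langle uvu,uvu\rangle=\langle u^2v,vu^2\rangle=\langle v+uv,v+vu\rangle=1 .
\]
Thus $uvu$ is the basis element of dimension $\tau^3$, and so is $vuv$ by symmetry. This proves that $K=\RF$.

\emph{The case $n=3$.} By \eqref{eq:gram}, $N\mid3$. Since $r^2=3/N$, we have $N=3$ and $r=1$. So $w$ vanishes on exactly two basis elements $X\neq1$, and $t(X)=-d(X)\leq-1$ for these. By \eqref{eq:basic}, they have $t(X)=-1$ and $d(X)=1$, while the other three have $t(X)=0$ and $d(X)=x$. The invertible elements form a group $\{1,\alpha,\alpha^2\}$.

Since $t(\alpha)=-1$, the operator $E(\alpha)-1$ is invertible. If left multiplication by $\alpha$ fixed the three non-invertible basis elements, then $E$ would vanish on them and would have commutative image. So $\alpha$ permutes them cyclically, and by duality the same holds on the right. One of the three is self-dual, and we call it $\rho$. As $K$ is not commutative, $\rho\alpha=\alpha^2\rho$. Then $\rho^2$ commutes with $\alpha$, and it contains neither $\alpha$ nor $\alpha^2$. Conjugation by $\alpha$ permutes the $\alpha^j\rho$ cyclically, so they have a common multiplicity $m\geq1$ in $\rho^2$. Thus $K=R_m$, and $x^2=1+3mx$ gives $k=3m$.
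\end{proof}

\subsection{Spherical structures}

\begin{prop}\label{prop:spherical}
The category $\cC$ admits a spherical structure. After replacing $\cC$ by a Galois conjugate if necessary, the dimension character of this structure is $d$.
\end{prop}

\begin{proof}
The dimension character of a spherical structure is $d$ or $d'$, so the second assertion follows from the first. By Section \ref{subsec:spher}, it suffices to find lifts to $\wC$ of the generators of $K$ which satisfy \eqref{eq:Rm} or \eqref{eq:RF}. A lift of a simple object is determined by the sign of its dimension. In particular, the lifts of a self-dual object are self-dual.

Let $K=\RF$. A lift $\tilde u$ of $u$ satisfies $\tilde u^2=1+\eps^j\tilde u$ for some $j$. Replacing $\tilde u$ by $\eps^j\tilde u$, we may assume that $\tilde u^2=1+\tilde u$, and we choose $\tilde v$ in the same way. Both dimensions lie in $\{\tau,-1/\tau\}$. The objects $\tilde u\tilde v\tilde u$ and $\tilde v\tilde u\tilde v$ lift the same simple object. If they were different, we would have $\dim\tilde u=-\dim\tilde v$, which is impossible. So \eqref{eq:RF} holds.

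Let $K=R_m$, and take the lifts $\tilde\alpha$, $\tilde\rho$ of positive dimension. They satisfy the first two relations of \eqref{eq:Rm}, and $\dim\tilde\alpha=1$. Put $y=\dim\tilde\rho$. The object $\tilde\rho^2$ is the sum of $1$ and of $3m$ simple objects of dimension $\pm y$. Hence $y^2=1+ly$ for an integer $l$ with $|l|\leq3m$. By part 1 of Theorem \ref{thm:inequality}, $y$ lies in $\F$. The number $\delta=3(1+y^2)$ has norm $9(l^2+4)$, whereas $ff'=9(9m^2+4)$. Since $\delta/f$ is an algebraic integer, $9m^2+4$ divides $l^2+4$, so $|l|=3m$. If $l=3m$, then $\tilde\alpha$ and $\tilde\rho$ satisfy \eqref{eq:Rm}. If $l=-3m$, then $\tilde\alpha$ and $\eps\tilde\rho$ do.
\end{proof}

The norm of $\delta/f$ is used in a similar way, for pivotal categories of rank four, in \cite{DPP26}.

\subsection{The multiplicity}

\begin{prop}\label{prop:m}
If $K=R_m$, then $m=1$.
\end{prop}

\begin{proof}
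Assume that $m\geq2$. Then $a^2=\frac{m^2}{9m^2+4}\geq\frac1{10}$, so Theorem \ref{thm:inequality} gives $\kappa^2\leq9$, and $D\in\{2,5,10\}$ by \eqref{eq:kappa}. Since $9m^2+4\equiv1$ modulo $3$, we have $D\equiv1$ modulo $3$. Hence $D=10$, $\Delta=40$ and $\kappa=8/\sqrt{10}$.

By Proposition \ref{prop:spherical}, we may assume that $\cC$ is spherical with $\dim=d$, and we now work in $Z(\cC)$. Put $B=A_{d'}$, of dimension $f/f'$. For an object $Y$ of $\cC$ or of $Z(\cC)$, put $g(Y)=d(Y)/f-d(Y)'/f'\in\Q\sqrt{10}$. For $Z$ simple in the center we have $g(Z)=s_{1,Z}-s_{B,Z}$, and $g(1)=-a$, $g(B)=a$. Part 1 of Proposition \ref{prop:center} gives
\[
\sum_Zg(Z)^2=2,\qquad\sum_Z\theta_Z\,g(Z)^2=-2a .
\]
We remove the terms of $1$ and $B$, write $\sum^*$ for the remaining sum, and apply $P_0$ and $P_1$. The weights $g(Z)^2$ are rational, so
\[
\sum\nolimits^*g(Z)^2=2-2a^2,\qquad\sum\nolimits^*g(Z)^2P_0(\theta_Z)=-2a^2,\qquad\sum\nolimits^*g(Z)^2P_1(\theta_Z)=-2a .
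\]
By part 2 of Lemma \ref{lem:roots} and $a\geq1/\sqrt{10}$,
\[
\frac95\leq2a^2+2\kappa a\leq\sum\nolimits^*g(Z)^2\big(|P_0(\theta_Z)|+\kappa|P_1(\theta_Z)|\big)\leq2-2a^2\leq\frac95 .
\]
So equality holds throughout, and $\theta_Z$ has order $1$, $2$ or $40$ whenever $g(Z)\neq0$. In the last case $\theta_Z^2$ has order $20$, and $P(\theta_Z^2)=0$ by part 1 of the same lemma.

We multiply the formula for $\nu_2(X)$ in Proposition \ref{prop:center} by $g(X)$, sum over $X$, and apply $P$. Since $g$ is additive, we obtain
\[
\sum_{\theta_Z=\pm1}\frac{d(Z)}f\,g(Z)=\sum_X\nu_2(X)\,g(X).
\]
The right-hand side lies in $\Q\sqrt{10}$, so its trace to $\Q$ is zero. As $g(Z)'=-g(Z)$, the trace of the left-hand side is $\sum_{\theta_Z=\pm1}g(Z)^2\geq a^2>0$. This is a contradiction.
\end{proof}

\begin{remark}
For unitary categories this is \cite[Proposition 6.6]{Arh26}, which completes the outline of \cite{Hua26}. The reduction to $D=10$ and the use of the second indicator in the case of equality come from these two papers. The weights $g(Z)^2$ replace the description of the simple objects of the center used there.
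\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In the integral case, Proposition \ref{prop:integral} shows that $\cC$ is some $\mathrm{Vec}_{S_3}^\omega$, which is unitary. In the other case, we apply Propositions \ref{prop:families}, \ref{prop:spherical} and \ref{prop:m}. The three rings are realized by $\mathrm{Vec}_{S_3}$, $\cH_2$ and $\TT$.
\end{proof}

\section{The categories}\label{sec:categories}

\subsection{Two Fibonacci objects}

\begin{prop}\label{prop:fib}
Any two spherical fusion categories with Grothendieck ring $\RF$ and dimension character $d$ are equivalent.
\end{prop}

\begin{proof}
Let $\cC$ be such a category. We show that its morphisms are spanned by planar diagrams, and that the value of a closed diagram does not depend on $\cC$.

\emph{The trivalent vertices.} Each of $u$, $v$ generates a Fibonacci category of dimension $\tau$, and this category is unique \cite{Ost03}. We draw $u$ and $v$ as unoriented strands of two colors. Each color has a rotation invariant trivalent vertex, which we normalize so that a bigon equals a strand. A loop and a theta graph both have value $\tau$. For $c\in\{u,v\}$ we have
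\begin{equation}\label{eq:fibrel}
\mathrm{id}_{cc}=\tau^{-1}e_c+p_c ,
\end{equation}
where $e_c$ is a cap followed by a cup, and $p_c$ is the projection onto $c$, drawn with two trivalent vertices. A diagram built from these data will be called plain.

The value of a closed plain diagram does not depend on $\cC$, since its components can be evaluated in the Fibonacci category, starting with the innermost ones. Moreover, a plain diagram from $1$ to a nonempty alternating word in $u$, $v$ is zero. Indeed, its components define a noncrossing partition of the boundary points into blocks of one color. Some block is an interval, hence a single point, and $\Hom(1,c)=0$.

\emph{The six-valent vertex.} The space $\Hom(uvuvuv,1)\cong\Hom(uvu,vuv)$ is a line. The rotation by two strands acts on it by the cube root of unity $\nu_3(uv)$ or by its inverse. The norm of $\dim\cC=20+8\sqrt5$ is $80$. By parts 3 and 4 of Proposition \ref{prop:center}, $\nu_3(uv)$ lies in a cyclotomic field of conductor prime to $3$, so it is $1$. A generator $\Omega$ of this line can therefore be drawn as a six-valent vertex with alternating legs and no base point. It defines isomorphisms $uvu\to vuv$ and $vuv\to uvu$ between simple objects. We rescale $\Omega$ so that they are inverse to each other, which determines it up to sign. Then
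\begin{equation}\label{eq:cancel}
\text{two vertices $\Omega$ joined by three consecutive legs equal three parallel strands.}
\end{equation}

\emph{A relation with seven boundary points.} Since $v\cdot uvu=uv+uvu$, the space $\Hom(uvuvuvu,1)$ is a line. Number the boundary points from $1$ to $7$, and consider the following two diagrams above them.
\begin{itemize}
\item The diagram $J_u$ has one vertex $\Omega$. Five of its legs go to the points $2,\dots,6$. The sixth leg goes up to a trivalent $u$-vertex, which is joined to the points $1$ and $7$.
\item The diagram $T_u$ has two vertices $\Omega$, one joined to the points $1,2,3$ and the other to the points $5,6,7$. The next inner leg of each goes to a common trivalent $v$-vertex, which is joined to the point $4$. Above this vertex, the two remaining legs of the first $\Omega$ are joined to those of the second.
\end{itemize}
Let $(\cdot,\cdot)$ be the bilinear form obtained by gluing two such diagrams into a sphere. By \eqref{eq:cancel}, each of $(J_u,J_u)$ and $(T_u,T_u)$ reduces to two loops and a theta graph, and so equals $\tau^3$. Hence $T_u=\eta_uJ_u$ with $\eta_u=\tau^{-3}(T_u,J_u)\in\{1,-1\}$. Define $J_v$, $T_v$ and $\eta_v$ by exchanging the colors.

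The closed diagram $(T_u,J_u)$ has three vertices $\Omega$ on the equator, any two of which are joined by two strands. Each is also joined to a $u$-vertex at one pole and to a $v$-vertex at the other. A half-turn of the sphere about an axis through one $\Omega$ carries this diagram to $(T_v,J_v)$. Hence $\eta_u=\eta_v$. Replacing $\Omega$ by $-\Omega$ changes this sign, so we may assume that
\begin{equation}\label{eq:JT}
J_u=T_u,\qquad J_v=T_v .
\end{equation}

\emph{Moving the six-valent vertices outwards.} Consider a vertex $\Omega$ with its legs pointing down and an arc of color $c$ passing over it. One of its two extreme legs has color $c$. Apply \eqref{eq:fibrel} to this leg and to the neighboring end of the arc. In the term with $e_c$, the vertex $\Omega$ touches the region above the arc. The term with $p_c$ contains $J_c$, which we replace by $T_c$, and both new vertices $\Omega$ touch the region above the arc.

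In a closed diagram, join the vertices $\Omega$ to the unbounded region by disjoint paths transverse to the strands. If the path of a vertex crosses $j\geq1$ strands, the move above replaces this vertex by at most two vertices whose paths cross $j-1$ strands, and it leaves the other paths unchanged. The sum of the numbers $3^j$ decreases. So every closed diagram is a linear combination, with coefficients independent of $\cC$, of diagrams
\[
(\Omega\otimes\dots\otimes\Omega)\circ G,\qquad G\colon1\to w_1\cdots w_q,
\]
where $G$ is plain and each $w_i$ is $uvuvuv$ or $vuvuvu$.

\emph{Evaluation.} We show by induction on $q$ that the value of such a diagram is independent of $\cC$. The case $q=0$ was treated above. Let $q\geq1$. Wherever $w_i$ ends with the first letter of $w_{i+1}$, apply \eqref{eq:fibrel} to these two strands. In the term with $p_c$, the word has become alternating at this junction. In the term with $e_c$, the next two strands are adjacent and have the same color, and we repeat the step, at most three times in all. Different junctions involve different strands. If some junction receives three caps, then \eqref{eq:cancel} removes two vertices $\Omega$, and the induction hypothesis applies. In any other term, the third and fourth letters of each $w_i$ survive, possibly merged with their neighbors. Such a term contains a plain diagram from $1$ to a nonempty alternating word, so it vanishes.

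\emph{Conclusion.} By \eqref{eq:fibrel} and \eqref{eq:cancel}, every word in $u$, $v$ is a direct sum of copies of $1,u,v,uv,vu,uvu$, with inclusions and projections given by multiples of diagrams. These six objects are simple and pairwise non-isomorphic, so diagrams span all morphisms between words. The trace pairing of $\cC$ is nondegenerate. Hence a linear combination of diagrams vanishes in $\cC$ if and only if its pairing with every diagram vanishes, and this condition does not depend on $\cC$. The full monoidal subcategory of words is therefore independent of $\cC$, and $\cC$ is its additive and idempotent completion.
\end{proof}

Together with Proposition \ref{prop:spherical}, this shows that a category with ring $\RF$ is $\TT$ if its dimension character is $d$, and is the Galois conjugate of $\TT$ if its dimension character is $d'$. These two categories have the distinct global dimensions $20\pm8\sqrt5$, and only the first is unitary. This proves part 1 of Theorem \ref{thm:B}.

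\subsection{The unitary categories with Haagerup fusion rules}

We use three results from the literature. A unitary category with ring $R_1$ whose pointed part has trivial associator is $\cH_2$ or $\cH_3$, and these two are inequivalent \cite[Proposition 2.1 and Theorem 6.1]{Arh26}. There are exactly two unitary near-group categories of type $\Z_9+9$, that is, with group of invertible objects $\Z_9$ and one further simple object $Y$ satisfying $Y^2=\sum_{z\in\Z_9}z+9Y$ \cite[Table 2]{EvG14}. Finally, Ostrik's de-equivariantizations of these two categories, the twisted Haagerup categories, have ring $R_1$, and their pointed parts carry the two nontrivial classes of $H^3(\Z_3,\Cbb^\times)$ \cite{MPS17}, \cite[Theorem 10.7]{Eva26}. They are unitary, and they are inequivalent because $\operatorname{Aut}(\Z_3)$ acts trivially on this group.

\begin{prop}\label{prop:twisted}
A unitary fusion category $\cC$ with ring $R_1$ whose pointed part $\mathcal P$ has nontrivial associator is one of the two twisted Haagerup categories.
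\end{prop}

\begin{proof}
It suffices to show that there are at most two such categories. We use Izumi's passage to near-group categories, see \cite[Section 6]{GSY26}. Conjugation by $\alpha$ defines a unitary action of $\Z_3$ on $\cC$. The equivariantization $\cD$ is unitary, and it is the center of $\cC$ relative to $\mathcal P$. The three invertible objects of $\cC$ give the nine simple objects of $Z(\mathcal P)$, which form the group $\Z_9$ since the associator is nontrivial. The three other simple objects form a free orbit and give one simple object $Y$ of dimension $3d(\rho)$. Comparing dimensions, we see that $\cD$ has type $\Z_9+9$. So there are at most two possibilities for $\cD$.

The category $\cC$ is the de-equivariantization of $\cD$ by a subcategory $\Rep(\Z_3)$ of $Z(\cD)$ which embeds in $\cD$ \cite[Proposition 2.10]{ENO11}. Its simple objects lie over the unique subgroup of order three of $\Z_9$. Two half-braidings on an invertible object differ by a monoidal automorphism of the identity functor of $\cD$. Such an automorphism is trivial, since every simple object, including $Y$, occurs in $Y^2$. Hence $\cD$ determines the subcategory $\Rep(\Z_3)$ of $Z(\cD)$, and so it determines $\cC$.
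\end{proof}

The group $H^3(S_3,\Cbb^\times)$ has order six and $S_3$ has no outer automorphism, so there are six categories with ring $\Z S_3$, all unitary. With Theorem \ref{thm:A}, we obtain $6+4+1=11$ unitary categories. This proves part 2 of Theorem \ref{thm:B}.

\section{Consequences for conformal nets and vertex operator algebras}\label{sec:nets}

We use the terminology of \cite[Section 2]{Arh26}. If $L$ is a Lagrangian algebra in a nondegenerate braided fusion category $\mathcal M$, and $\cC=\mathcal M_L$ is its category of modules, then there is a braided equivalence $\mathcal M\cong Z(\cC)$ which maps $L$ to $I(1)$, and $\operatorname{FPdim}\cC=\operatorname{FPdim}L$ \cite[Proposition 2.2 and Lemma 3.1]{Arh26}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
By the standard results collected in \cite[Proposition 2.5]{Arh26}, the net $\cA$ is completely rational with $\mu$-index $[\cB:\cA]^2$, and $L=\pi_0\oplus\pi\oplus2\pi'$ is a commutative Q-system of dimension $[\cB:\cA]$. So $L$ is Lagrangian in $\Rep(\cA)$, and $\cC=\Rep(\cA)_L$ is a unitary fusion category of dimension $[\cB:\cA]$ with center $\Rep(\cA)$. By part 2 of Proposition \ref{prop:center}, the irreducible representations of $K(\cC)$ have dimensions $1$, $1$, $2$. Thus $K(\cC)$ is noncommutative of rank six, and Theorems \ref{thm:A} and \ref{thm:B} apply.
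\end{proof}

\begin{prop}\label{prop:voa}
Let $U$ be a strongly rational vertex operator algebra all of whose simple modules other than $U$ have positive conformal weight. Assume that $U$ has a holomorphic extension which decomposes as $U\oplus M\oplus2M'$, where $U$, $M$, $M'$ are pairwise non-isomorphic simple $U$-modules. Then $\Rep(U)$ is braided equivalent to $Z(\cC)$, where $\cC$ is some $\mathrm{Vec}^\omega_{S_3}$, the category $\TT$, or a pseudo-unitary category with the Haagerup fusion rules.
\end{prop}

\begin{proof}
The extension defines a Lagrangian algebra $L$ in $\Rep(U)$, by \cite[Theorems 3.2 and 3.4]{HKL15} and \cite[Lemma 2.3]{Arh26}. Put $\cC=\Rep(U)_L$. The positivity assumption makes the quantum dimensions in $\Rep(U)\cong Z(\cC)$ positive, as recalled in the proof of that lemma. Hence $(\dim\cC)^2=(\operatorname{FPdim}\cC)^2$, so $\cC$ is pseudo-unitary, and it is spherical \cite[Proposition 9.5.1]{EGNO15}. As above, $K(\cC)$ is noncommutative of rank six. We conclude by Theorem \ref{thm:A} and part 1 of Theorem \ref{thm:B}.
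\end{proof}

\begin{remark}
In Theorem \ref{thm:D}, the index $20+8\sqrt5$ forces $\Rep(\cA)\cong Z(\TT)$. For the index $\frac{39+9\sqrt{13}}2$, we have $\Rep(\cA)\cong Z(\cH_3)$ exactly when no sector has a twist of order nine, by \cite[Proposition 6.9]{Arh26}. The value $6$ is attained by $S_3$-orbifolds, and the value $\frac{39+9\sqrt{13}}2$ by the net of \cite{Arh26}. We do not know whether the value $20+8\sqrt5$ is attained by a net.
\end{remark}

\paragraph{Computations.} No computer calculation is made in this paper. The count quoted from \cite{EvG14} enters only part 2 of Theorem \ref{thm:B} and the list of categories in Theorem \ref{thm:D}. The three values of the index do not depend on it.

\end{document}
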